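\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teoInt}{Theorem}
\renewcommand{\theteoInt}{\Alph{teoInt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Lichtman's theorem for non-positively curved complexes of groups}
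\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Cartan--Hadamard theorem for complexes of rings modelled on an arbitrary Coxeter group. It implies that the restricted Zassenhaus Lie algebra and the rational Magnus Lie algebra of the colimit of a complex of groups are the colimits of the local Lie algebras, provided that a curvature condition holds in the graded group algebras. Under the same condition the complex of pro-$p$ completions is developable and acyclic, and a colimit of finite $p$-groups is residually $p$-finite. As an application we determine the $p$-Zassenhaus Lie algebra and the cohomology of the pro-$p$ completion of every Artin group, for every odd prime $p$. We also settle a question of Leoni, Mart\'inez P\'erez and Weigel on twisted right-angled Artin pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}

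Let $p$ be zero or a prime, and let $\F$ be the prime field of characteristic $p$. For a group $G$ let $\omega_G$ be the augmentation ideal of $\F G$, and put $\gamma_n^{[p]}(G)=G\cap(1+\omega_G^n)$. The associated graded $\F$-Lie algebra $\gr^{[p]}_\bullet(G)$ is the \emph{restricted Zassenhaus Lie algebra} if $p>0$, and the \emph{rational Magnus Lie algebra} if $p=0$. A presentation of $G$ provides some relations of this Lie algebra. The difficulty in computing it is to show that there are no others.

Lichtman \cite{Li} proved that $\gr^{[p]}_\bullet$ preserves free products. Leoni, Mart\'inez P\'erez and Weigel \cite{LMW} extended this to amalgamation along a subgroup which is \emph{strictly $p$-embedded} in both factors, meaning that the inclusions induce injections of Lie algebras. Such results concern groups acting on trees. Graph products and even Artin groups of FC type, which are iterated amalgams, are treated in \cite{Ha} and \cite{ELM}. A general Artin group, or a triangle of groups, comes instead with an action on a complex of higher dimension. For discrete groups, the passage from trees to such complexes is provided by the theory of non-positive curvature of Gersten--Stallings and Haefliger (cf.\ \cite{St,BH}). We develop a counterpart of that theory for Lie algebras and pro-$p$ completions.

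Let $(W,S)$ be a Coxeter system with $S$ finite and with Coxeter matrix $(m_{ab})$. Let $\cS$ be the poset of \emph{spherical} subsets, i.e., of the $T\subseteq S$ for which $W_T=\langle T\rangle$ is finite. A \emph{complex of groups} $\cG$ of type $(W,S)$ consists of groups $G_T$, $T\in\cS$, with compatible inclusions $G_U\leq G_T$ for $U\subseteq T$. Put $G=\colim G_T$. We call $\cG$ \emph{acyclic} if the maps $G_T\to G$ are injective and the chain complex of the poset of cosets,
\begin{equation}\label{eq:coset}
C_n=\bigoplus_{T_0\subsetneq\dots\subsetneq T_n}\F[G/G_{T_0}],
\end{equation}
is a resolution of $\F$.

In Section~\ref{s:curv} we define when $\cG$ is \emph{$[p]$-non-positively curved}. This is a condition on each of the graded algebras $R_T=\gr_\bullet\F G_T=\bigoplus_n\omega_{G_T}^n/\omega_{G_T}^{n+1}$ separately. Suppose that no three elements of $S$ form a spherical subset, as for a triangle with $1/m_{ab}+1/m_{bc}+1/m_{ca}\leq1$. Then it says that all inclusions are strict $p$-embeddings and that, whenever $m_{ab}<\infty$, the map
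\[
R_a\ast_{R_\emptyset}R_b\longrightarrow R_{\{a,b\}}
\]
is injective on each of the two subspaces $R_aR_bR_a\cdots$ and $R_bR_aR_b\cdots$ with $m_{ab}$ factors. The same requirement on the groups themselves says that the Gersten--Stallings angle is at most $\pi/m_{ab}$.

\begin{teoInt}\label{thm:A}
Let $p$ be zero or a prime, and let $\cG$ be a $[p]$-non-positively curved complex of groups with colimit $G$. Then
\[
\gr^{[p]}_\bullet(G)=\colim_{T\in\cS}\,\gr^{[p]}_\bullet(G_T)
\]
as Lie algebras (restricted if $p>0$), and all the maps $\gr^{[p]}_\bullet(G_T)\to\gr^{[p]}_\bullet(G)$ are injective.
\end{teoInt}

The case in which $W$ is infinite dihedral is \cite[Theorem A(i)]{LMW}. The proof also gives a criterion for residual $p$-finiteness. It involves neither hyperbolicity nor an action on a cube complex.

\begin{teoInt}\label{thm:B}
Let $p$ be a prime, and let $\cG$ be a $[p]$-non-positively curved complex of finite $p$-groups. Then $\cG$ is acyclic and its colimit is residually $p$-finite.
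\end{teoInt}

Write $\widehat G$ for the pro-$p$ completion of $G$. We call $G$ \emph{cohomologically $p$-complete} if the map $H^\bullet_{\mathrm{cont}}(\widehat G,\F_p)\to H^\bullet(G,\F_p)$ is an isomorphism. Unlike \cite{LMW}, we do not include residual $p$-finiteness in this definition.

\begin{teoInt}\label{thm:C}
Let $p$ be a prime, and let $\cG$ be a $[p]$-non-positively curved complex of groups with all $G_T/\gamma_2^{[p]}(G_T)$ finite. Then the maps $\widehat G_T\to\widehat G$ are injective, and the modules
\[
\widehat C_n=\bigoplus_{T_0\subsetneq\dots\subsetneq T_n}\F_p\dbl\widehat G/\widehat G_{T_0}\dbr
\]
form a resolution of $\F_p$. If moreover $\cG$ is acyclic and all $G_T$ are cohomologically $p$-complete, then $G$ is cohomologically $p$-complete.
\end{teoInt}

In particular, the groups in Theorem~\ref{thm:B} are cohomologically $p$-complete.

Our main application is to the Artin group $A_\Gamma$ of an arbitrary finite labelled graph $\Gamma$. Define a graph $\Gamma_p$ as follows. Its vertices are the classes of the equivalence relation generated by the edges with odd label. Two distinct classes $u,v$ are adjacent if some edge of $\Gamma$ joins them. Their label is then $2k_{uv}$, where $k_{uv}$ is the largest power of $p$ which divides $m/2$ for the labels $m$ of all such edges.

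\begin{teoInt}\label{thm:D}
Let $A_\Gamma$ be an Artin group and let $p$ be a prime. If $p=2$, assume that $\Gamma_2$ has no label $4$.
\begin{itemize}
\item[\textup{(i)}] The restricted Lie algebra $\gr^{[p]}_\bullet(A_\Gamma)$ is generated by the vertices of $\Gamma_p$, with one defining relation $[u,(u+v)^{[k_{uv}]}]=0$ for each edge $\{u,v\}$.
\item[\textup{(ii)}] One has $H^\bullet_{\mathrm{cont}}(\widehat A_\Gamma,\F_p)\cong H^\bullet(A_{\Gamma_p},\F_p)$, and $\widehat A_\Gamma$ is torsion free. If every label of $\Gamma$ is of the form $2p^j$, $j\geq0$, then $A_\Gamma$ is cohomologically $p$-complete.
\item[\textup{(iii)}] The Hilbert series of $\gr_\bullet\F_pA_\Gamma$ is the inverse of $\sum_T(-1)^{|T|}t^{d(T)}$, where $T$ runs over the spherical subsets of $\Gamma_p$ and $d(T)=|T|+\sum_{\{u,v\}\subseteq T}(k_{uv}-1)$.
\end{itemize}
\end{teoInt}

Here $x^{[p^j]}$ is the $j$-fold iterate of the $p$-map. The FC case is due to Escart\'in Ferrer, Leoni and Mart\'inez P\'erez \cite{ELM}. The label $4$ at the prime $2$ remains open, and Remark~\ref{rem:two} shows that a new phenomenon occurs there. In the last section we determine exactly when \cite[Question 9.3]{LMW} has an affirmative answer.

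All these results rest on Theorem~\ref{thm:CH}, a local-to-global theorem for colimits of rings. Its proof is an induction over $W$ in the spirit of the construction of buildings by Ronan and Tits \cite{RT}. Tao and Travkin \cite{TT} filtered a monoidal colimit by Demazure products in their work on Hecke categories, and we use the same device. Etingof and Rains \cite{ER} related flatness of deformations to the absence of spherical triples in the case of group algebras of Coxeter groups.

\section{Complexes of algebras}\label{s:alg}

We order $W$ by the Bruhat order. For $T\in\cS$ let $w_T$ be the longest element of $W_T$. The descent set $D(w)=\{s\in S\mid ws<w\}$ of any $w\in W$ is spherical. The \emph{Demazure product} $\star$ is the associative product on $W$ with unit $1$ and $w\star s=\max\{w,ws\}$ for $s\in S$. We use the following standard facts (cf.\ \cite[Chapter 2]{BB}, \cite{He}). The product $\star$ is order preserving in each variable, and $w\star W_T\subseteq wW_T$. The element $w\star w_T$ is the greatest element of $wW_T$, and it equals $w$ if and only if $T\subseteq D(w)$.

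A subset $I\subseteq W$ is a \emph{lower set} if $v\leq w\in I$ implies $v\in I$. It is \emph{$T$-stable} if $IW_T=I$. For instance, $\{v\mid v\leq w\}$ is $D(w)$-stable.

Let $K$ be a commutative ring. A \emph{complex of $K$-algebras} $R_\bullet$ is a functor $T\mapsto R_T$ from $\cS$ to associative unital $K$-algebras. Let $R$ be its colimit. Modules over these algebras are right modules.

\begin{definition}
A \emph{letter of type $T$} is a symbol $[y]_T$ with $y\in R_T$. A \emph{word} is a finite, possibly empty, product $x=[y_1]_{T_1}\cdots[y_n]_{T_n}$. Its \emph{shape} is $\sh(x)=w_{T_1}\star\dots\star w_{T_n}$. For a lower set $I$, let $X_I$ be the $K$-module generated by the words with shape in $I$, subject to $K$-linearity in each letter and to those relations
\begin{equation}\label{eq:rel}
x[y]_Ex'=x[y]_Tx'\quad(E\subseteq T),\qquad
x[y]_T[y']_Tx'=x[yy']_Tx',\qquad x[1]_\emptyset x'=xx'
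\end{equation}
in which both sides have shape in $I$. For $T\in\cS$, let $X_I^T$ be the quotient of the $R_T$-module $X_I\otimes_KR_T$ by the relations
\begin{equation}\label{eq:move}
x[y]_E\otimes r=x\otimes yr\qquad(E\subseteq T,\ \sh(x[y]_E)\in I).
\end{equation}
\end{definition}

These constructions are functorial in $I$ and $T$, and commute with change of the base ring $K$. One has $X_W=R$ and $X_{W_T}=R_T$. We use the subscripts $\leq w$ and $<w$ for the two lower sets defined by $w$.

\begin{lemma}\label{lem:basic}
Let $I$ be a lower set and let $T\in\cS$.
\begin{itemize}
\item[\textup{(i)}] If $I$ is $T$-stable, then $X_I\to X_I^T$ is an isomorphism. Thus $X_I$ is an $R_T$-module.
\item[\textup{(ii)}] If $w\neq1$ and $D=D(w)$, then $X_{<w}^D\to X_{\leq w}^D=X_{\leq w}$ is an isomorphism.
\item[\textup{(iii)}] If $w$ is maximal in $I$ and $U=T\cap D(w)$, then the following square is a push-out of $R_T$-modules.
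\[
\begin{tikzcd}
X_{<w}^U\otimes_{R_U}R_T\arrow[r]\arrow[d]&X_{\leq w}\otimes_{R_U}R_T\arrow[d]\\
X_{I\setminus\{w\}}^T\arrow[r]&X_I^T
\end{tikzcd}
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the inverse is $x\otimes r\mapsto x[r]_T$. For the other parts, note that the type of the last letter of a word of shape $w$ is contained in $D(w)$.

(ii) A word of shape $\leq w$ can be cut as $x'x''$, where $\sh(x')<w$ and all letters of $x''$ have type contained in $D$. Indeed, one may take for $x'$ the longest prefix of shape $<w$. Send the word to $x'\otimes r$, where $r\in R_D$ is the product of the letters of $x''$. By \eqref{eq:move} this does not depend on the cut. Given one of the relations \eqref{eq:rel}, take the longest such prefix on its right hand side, and make the corresponding cut on its left hand side. The relation then takes place either inside $x'$, where it holds in $X_{<w}$, or inside $x''$, where it does not change $r$. So we obtain a map $X_{\leq w}\to X_{<w}^D$, and it is the required inverse.

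(iii) Identify $X_{\leq w}$ with $X_{\leq w}^U$. Both horizontal maps are obtained by adjoining the words of shape $w$ as generators, together with the relations in which a word of shape $w$ occurs. These relations involve only words of shape $\leq w$. They are the same in both rows, since in a relation \eqref{eq:move} with $\sh(x[y]_E)=w$ the conditions $E\subseteq T$ and $E\subseteq U$ are equivalent.
\end{proof}

\begin{definition}
An element $w\in W$ is \emph{regular} for $R_\bullet$ if, for every $U\subseteq D(w)$, the map $X_{<w}^U\to X_{\leq w}$ is injective and its cokernel $Q_w^U$ is a free $R_U$-module. In that case we choose a set $B_w^U\subseteq X_{\leq w}$ lifting a basis of $Q_w^U$.
\end{definition}

The element $1$ is always regular, with $Q_1^\emptyset=R_\emptyset$. Adding the elements of a lower set in order of length and applying Lemma~\ref{lem:basic}(iii), one obtains the following.

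\begin{lemma}\label{lem:free}
Let $J\subseteq I$ be lower sets such that all elements of $I\setminus J$ are regular, and let $T\in\cS$. Then $X_J^T\to X_I^T$ is injective, and the sets $B_v^{T\cap D(v)}$, $v\in I\setminus J$, together form an $R_T$-basis of its cokernel.\qed
\end{lemma}

Whether $w_T$ is regular depends only on the algebras $R_U$ with $U\subseteq T$. So the hypothesis of the next theorem is local.

\begin{theorem}\label{thm:CH}
If $w_T$ is regular for every $T\in\cS$, then every $w\in W$ is regular.
\end{theorem}

\begin{proof}
We use induction on the length of $w\neq1$. Put $D=D(w)$ and fix $U\subseteq D$. All elements of $W_D$ are regular: $w_D$ by hypothesis, and the others because they are shorter than $w$. Hence, by Lemma~\ref{lem:free},
\begin{equation}\label{eq:local}
X_J^U\to R_D\text{ is injective with $R_U$-free cokernel, for every lower set }J\subseteq W_D.
\end{equation}

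Put $I=\{v\mid v<w\}$, $C=wW_D\setminus\{w\}$ and $I'=I\setminus C$. Since $I'=\{v\mid v\star w_D<w\}$, it is a $D$-stable lower set. For $v\in C$ put $B_v=B_v^{D\cap D(v)}$. Lemmata~\ref{lem:basic} and \ref{lem:free} give
\begin{equation}\label{eq:sum}
X_{\leq w}=X_I^D=X_{I'}\oplus\bigoplus_{v\in C}\bigoplus_{\beta\in B_v}\beta R_D,
\end{equation}
where each $\beta R_D$ is free on $\beta$. Consider the lower sets $J_v=\{z\in W_D\mid v\star z\neq w\}$. Concatenation with $\beta\in B_v$ on the left defines an $R_U$-linear map $X_{J_v}^U\to X_I^U$. Together these give a map
\[
\Psi\colon X_{I'}\oplus\bigoplus_{v\in C}\bigoplus_{\beta\in B_v}X_{J_v}^U\longrightarrow X_I^U.
\]
With respect to \eqref{eq:sum}, the composition of $\Psi$ with $X_I^U\to X_{\leq w}$ is the direct sum of the identity of $X_{I'}$ and of the maps $X_{J_v}^U\to R_D$. By \eqref{eq:local} it is injective with $R_U$-free cokernel. It therefore suffices to show that $\Psi$ is surjective.

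We claim that for $z\in I$ the $K$-module $X_{\leq z}$ is spanned by
\begin{itemize}
\item[(a)] words whose shape is $\leq z$ and lies in $I'$, and
\item[(b)] products $\beta x$, where $v\in C$, $\beta\in B_v$, and $x$ is a word with $\sh(x)\in W_D$ and $v\star\sh(x)\leq z$.
\end{itemize}
This is clear for $z\in I'$. For $z\in C$ put $E=D\cap D(z)$. By the choice of $B_z$, the $R_E$-module $X_{\leq z}$ is generated by $B_z$ and the images of the $X_{\leq z'}$ with $z'<z$. By induction on $z$, it is thus generated over $R_E$ by elements of the forms (a) and (b). Both forms are preserved by appending a letter of type $E$, because $I'$ is $E$-stable and $z\star w_E=z$. This proves the claim.

In (b) one has $\sh(x)\in J_v$, as $z<w$. So the image of $\Psi$ contains the image of $X_I$, which generates $X_I^U$ over $R_U$.
\end{proof}

\begin{corollary}\label{cor:CH}
Suppose that $w_T$ is regular for every $T\in\cS$.
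\begin{itemize}
\item[\textup{(i)}] Each $X_I^T$ is a free $R_T$-module and embeds in $R$. In particular, $R_T$ embeds in $R$, and $R$ is a free $R_T$-module.
\item[\textup{(ii)}] If the $R_T$ have compatible augmentations $R_T\to K$, then the modules $\bigoplus_{T_0\subsetneq\dots\subsetneq T_n}R\otimes_{R_{T_0}}K$, with the simplicial differential, form a resolution of $K$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is Lemma~\ref{lem:free} for the pairs $\emptyset\subseteq I$ and $I\subseteq W$.

The complex in (ii) computes the homology of the poset $\cS$ with coefficients in the functor $T\mapsto R\otimes_{R_T}K$. Enumerate $W$ by length. By Lemma~\ref{lem:free}, the initial segments $I$ define an exhaustive filtration by subfunctors $T\mapsto X_I^T\otimes_{R_T}K$. By Lemma~\ref{lem:basic}(iii), the quotient corresponding to $w$ is $T\mapsto N(T\cap D)$, where $D=D(w)$ and $N(U)=Q_w^U\otimes_{R_U}K$.

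The map $T\mapsto T\cap D$ is right adjoint to the inclusion of the poset of subsets of $D$ in $\cS$. So the homology of this quotient is the homology of that smaller poset with coefficients in $N$. As $D$ is its greatest element, the homology is $N(D)$, placed in degree zero. Finally, $N(D)=K$ for $w=1$, and $N(D)=0$ for $w\neq1$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Curvature in graded group algebras}\label{s:curv}

By Quillen's theorem \cite{Qu}, $\gr_\bullet\F G$ is the enveloping algebra of $\gr^{[p]}_\bullet(G)$, restricted if $p>0$. Thus it is a connected graded Hopf algebra. By the Poincar\'e--Birkhoff--Witt theorem, a strict $p$-embedding induces an injection of these algebras. In this section $\cG$ is a complex of groups in which all inclusions are strict $p$-embeddings, $K=\F$, and $R_T=\gr_\bullet\F G_T$.

\begin{definition}
We say that $\cG$ satisfies the \emph{link condition} at $T\in\cS$ if $X_{<w_T}^U\to R_T$ is injective for all $U\subseteq T$. A complex of groups is \emph{$[p]$-non-positively curved} if its inclusions are strict $p$-embeddings and it satisfies the link condition at every $T\in\cS$.
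\end{definition}

Freeness of the cokernels is automatic, by an argument of Milnor and Moore \cite{MM}.

\begin{lemma}\label{lem:hopf}
If the link condition holds at $T$, then $w_T$ is regular for $R_\bullet$.
\end{lemma}

\begin{proof}
The image $Y$ of $X_{<w_T}^U$ in $R_T$ is a sum of products of graded Hopf subalgebras, hence a graded subcoalgebra. Put $M=R_T/Y$ and $\overline M=M\otimes_{R_U}\F$. The comultiplication induces a map $\rho\colon M\to\overline M\otimes R_T$ with $\rho(mr)=\rho(m)(1\otimes r)$ for $r\in R_U$. For homogeneous $m$, the element $\rho(m)$ is the sum of $\overline m\otimes1$ and of terms whose first factor has smaller degree. Hence homogeneous lifts of a homogeneous basis of $\overline M$ are $R_U$-linearly independent. They generate $M$ by the graded Nakayama lemma.
\end{proof}

The link condition is clear for $|T|\leq1$. The next proposition covers the other cases that we need.

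\begin{proposition}\label{prop:link}
The link condition holds at $T$ in each of the following cases.
\begin{itemize}
\item[\textup{(i)}] $T=\{a,b\}$, and $R_a\ast_{R_\emptyset}R_b\to R_T$ is injective on each of the two alternating products of $m_{ab}$ factors $R_a$, $R_b$. This condition is also necessary.
\item[\textup{(ii)}] $G_\emptyset=1$ and $T=T_1\sqcup T_2$, where $W_T=W_{T_1}\times W_{T_2}$, the link condition holds at $T_1$ and $T_2$, and $G_U=G_{U\cap T_1}\times G_{U\cap T_2}$ for all $U\subseteq T$.
\item[\textup{(iii)}] $G_\emptyset=1$, the group $W_T$ is abelian, and multiplication $R_{s_1}\otimes\dots\otimes R_{s_n}\to R_{\{s_1,\dots,s_n\}}$ is bijective for all distinct $s_1,\dots,s_n\in T$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The case $U=T$ is Lemma~\ref{lem:basic}(ii). For $U\neq T$, the module $X_{<w_T}^U$ involves only shapes of length less than $m=m_{ab}$. It may therefore be computed in the complex of infinite dihedral type formed by $R_\emptyset$, $R_a$ and $R_b$, to which Theorem~\ref{thm:CH} applies. Let $z$ be the element of length $m$ ending in $b$ in the infinite dihedral group. Then $X_{<w_T}^{\{b\}}=X_{<z}^{\{b\}}=X_{\leq z}$. By Corollary~\ref{cor:CH} this is the alternating product $\cdots R_aR_b$ with $m$ factors in $R_a\ast_{R_\emptyset}R_b$, and it contains $X_{<w_T}^\emptyset=X_{<z}$. The case $U=\{a\}$ is symmetric.

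(ii) Put $U_i=U\cap T_i$. For $E_i\subseteq T_i$ one has
\[
[y_1]_{E_1}[y_2]_{E_2}=[y_1y_2]_{E_1\cup E_2}=[y_2]_{E_2}[y_1]_{E_1}
\]
by relations which preserve shapes. Hence for lower sets $J_i\subseteq W_{T_i}$ there is a well defined surjection
\[
X_{J_1}^{U_1}\otimes X_{J_2}^{U_2}\to X_{J_1\times J_2}^U,\qquad(x_1\otimes r_1)\otimes(x_2\otimes r_2)\mapsto x_1x_2\otimes r_1r_2.
\]
Let $Y_i=X_{<w_{T_i}}^{U_i}\subseteq R_{T_i}$. It follows that the push-out of $Y_1\otimes R_{T_2}\leftarrow Y_1\otimes Y_2\to R_{T_1}\otimes Y_2$ maps onto $X_{<w_T}^U$. This push-out embeds in $R_{T_1}\otimes R_{T_2}=R_T$, so $X_{<w_T}^U$ does too.

(iii) Choose a basis of each $R_s$ containing $1$, and order $T$ so that $U$ comes last. The ordered products of basis elements form a basis of each $R_E$, $E\subseteq T$. A word of shape $w_E$ reduces to a single letter of type $E$. So $X_{<w_T}^U$ is spanned by the elements $[\mu]_E\otimes\nu$, where $\nu$ is an ordered product over $U$, and $\mu$ is an ordered product over $T\setminus U$ with support $E\neq T$. Their images $\mu\nu$ are distinct basis elements of $R_T$.
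\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

For a group $H$ consider the Rees algebra
\[
\cR_H=\bigoplus_{n\in\Z}\omega_H^n\,t^{-n}\subseteq\F H[t,t^{-1}],
\]
where $\omega_H^n=\F H$ for $n\leq0$. It is a flat graded $\F[t]$-algebra. Its fibre at $t=0$ is $\gr_\bullet\F H$, and its fibre at $t=1$ is $\F H$. Write $\cR_T=\cR_{G_T}$ and $R_T=\cR_T/t\cR_T$. Let $\cR$ be the colimit of the $\F[t]$-algebras $\cR_T$, so that $\cR/t\cR=R=\colim R_T$. By Lemma~\ref{lem:hopf}, Corollary~\ref{cor:CH} applies to $R_\bullet$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $N\geq1$, and put $K=\F[t]/(t^N)$ and $R'_T=\cR_T/t^N\cR_T$. Each $R'_T$ is free over $K$. We first show that $w_T$ is regular for the complex $R'_\bullet$.

Let $U\subseteq T$, and let $f\colon Y\to R'_T$ be the natural map, where $Y=X_{<w_T}^U(R'_\bullet)$. Modulo $t$ it is the corresponding map for $R_\bullet$, which is an injection of free $R_U$-modules with free cokernel. Lift a basis of $Y/tY$ to $Y$, and lift a complementary part of a basis of $R_T$ to $R'_T$. The first set of lifts generates $Y$, since $t$ is nilpotent. Its image under $f$, together with the second set, is an $R'_U$-basis of $R'_T$, because a map of free $K$-modules which is bijective modulo $t$ is bijective. Thus $f$ is injective with free cokernel.

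By Corollary~\ref{cor:CH}, $\cR/t^N\cR$ is free over $R'_\emptyset$, hence over $K$. If $x\in\cR$ satisfies $t^jx=0$, the case $N=j+1$ shows that $x\in t\cR$.

Now $\cR[t^{-1}]=\F G[t,t^{-1}]$, as the group algebra functor preserves colimits. The image of $\cR$ in this ring is $\cR_G$, because the $\omega_{G_T}$ generate the ideal $\omega_G$. The kernel of $\cR\to\cR_G$ is the $t$-power torsion, which lies in $t\cR$. Therefore
\begin{equation}\label{eq:gr}
R=\cR/t\cR=\cR_G/t\cR_G=\gr_\bullet\F G.
\end{equation}
The enveloping algebra functor preserves colimits. Hence the surjection $\colim\gr^{[p]}_\bullet(G_T)\to\gr^{[p]}_\bullet(G)$ induces an isomorphism of enveloping algebras, and so it is an isomorphism. The last assertion follows from the injectivity of $R_T\to R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The ideals $\omega_{G_T}$ are nilpotent, so the $\cR_T$ are finitely generated $\F[t]$-modules. By Lemma~\ref{lem:basic}(ii) and induction, the same holds for the graded modules $X_I^U(\cR_\bullet)$ with $I$ finite. Comparing their fibres at $t=1$ and $t=0$ by the graded Nakayama lemma, we get
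\begin{equation}\label{eq:dim}
\dim X_I^U(\F G_\bullet)\leq\dim X_I^U(R_\bullet).
\end{equation}
Choose a basis of $X_I(R_\bullet)$ consisting of words in homogeneous letters, and lift the letters to the group algebras. By Corollary~\ref{cor:CH}(i) and \eqref{eq:gr}, the resulting products in $\F G$ have linearly independent initial forms. They are thus linearly independent modulo $\bigcap_n\omega_G^n$. Together with \eqref{eq:dim} this shows that
\[
X_I(\F G_\bullet)\longrightarrow\F G\big/\textstyle\bigcap_n\omega_G^n
\]
is injective. Since $\F G$ is the direct limit of the $X_I(\F G_\bullet)$, one has $\bigcap_n\omega_G^n=0$. Hence $G$ embeds in the product of the finite $p$-groups $1+\omega_G/\omega_G^n$.

The same count shows that $X_{<w_T}^U(\F G_\bullet)\to\F G_T$ is injective. Its image is spanned by a union of cosets $gG_U$, so its cokernel is free over $\F G_U$. Thus Corollary~\ref{cor:CH} applies to $\F G_\bullet$, and $\cG$ is acyclic.
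\end{proof}

The link condition holds as soon as the local relations are deep enough, with an explicit bound. The next result may be compared with Wise's work on polygons of finite groups \cite{Wi}.

\begin{corollary}
Suppose that $(W,S)$ has no spherical triple. Let $G_s$, $s\in S$, be finite $p$-groups with $\omega_{G_s}^{l+1}=0$. For each pair $a\neq b$ with $m_{ab}<\infty$, let $N_{ab}$ be any normal subgroup of $p$-power index in $G_a\ast G_b$ contained in $\gamma^{[p]}_{lm_{ab}+1}(G_a\ast G_b)$. Then the quotient of the free product of all $G_s$ by the normal closure of all $N_{ab}$ is residually $p$-finite, and the groups $(G_a\ast G_b)/N_{ab}$ embed in it.
\end{corollary}

\begin{proof}
Put $G_\emptyset=1$ and $G_{\{a,b\}}=(G_a\ast G_b)/N_{ab}$. By Lichtman's theorem, $R_a\ast R_b\to R_{\{a,b\}}$ is bijective in degrees at most $lm_{ab}$. The alternating products of $m_{ab}$ factors lie in these degrees. Apply Proposition~\ref{prop:link}(i) and Theorem~\ref{thm:B}.
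\end{proof}

\begin{remark}
In Theorem~\ref{thm:B} one cannot replace finite $p$-groups by residually $p$-finite groups. For a prime $q\neq p$, the subgroup $q\Z$ is strictly $p$-embedded in $\Z$, but the non-abelian group $\langle x,y\mid x^q=y^q\rangle$ has pro-$p$ completion $\Z_p$. For the same reason the last assertion of \cite[Theorem B]{LMW}, which we do not use, needs a separability hypothesis.
\end{remark}

\section{Pro-$p$ completions and cohomological $p$-completeness}

If $H/\gamma_2^{[p]}(H)$ is finite, then the algebras $\F_pH/\omega_H^n$ are finite and their inverse limit is $\F_p\dbl\widehat H\dbr$. This is a complete filtered algebra with associated graded algebra $\gr_\bullet\F_pH$. Under the hypothesis of Theorem~\ref{thm:C}, this applies to $G$ and to all $G_T$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $\Lambda=\F_p\dbl\widehat G\dbr$ and $\Lambda_T=\F_p\dbl\widehat G_T\dbr$. By \eqref{eq:gr}, the map $\Lambda_T\to\Lambda$ induces the injection $R_T\to R$ on graded algebras. So it is injective, and $\widehat G_T$ embeds in $\widehat G$.

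The graded module $R$ is free over the connected algebra $R_T$, and hence has a homogeneous basis. Lifting this basis to elements $\beta_i\in\Lambda$ gives a filtered isomorphism $\Lambda=\prod_i\beta_i\Lambda_T$. Consequently $\F_p\dbl\widehat G/\widehat G_T\dbr$, with the quotient filtration, has associated graded module $R\otimes_{R_T}\F_p$. Thus $\widehat C_\bullet\to\F_p$ is a complete filtered complex whose associated graded complex is exact by Corollary~\ref{cor:CH}(ii). It is therefore exact.

By Shapiro's lemma this resolution gives a spectral sequence
\[
E_1^{n,j}=\bigoplus_{T_0\subsetneq\dots\subsetneq T_n}H^j_{\mathrm{cont}}(\widehat G_{T_0},\F_p)\ \Longrightarrow\ H^{n+j}_{\mathrm{cont}}(\widehat G,\F_p).
\]
If $\cG$ is acyclic, then \eqref{eq:coset} gives the analogous spectral sequence for the discrete groups, and $C_\bullet\to\widehat C_\bullet$ induces a map between the two. If all $G_T$ are cohomologically $p$-complete, this map is an isomorphism on $E_1$, hence on the abutments.
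\end{proof}

\section{The $p$-Zassenhaus Lie algebras of Artin groups}

Recall that $A_\Gamma$ is generated by the vertices of $\Gamma$, with a relation $uvu\cdots=vuv\cdots$, having $m$ letters on each side, for every edge $\{u,v\}$ with label $m\geq2$.

We begin with a single edge with label $2k$, where $k$ is a power of $p$. The group is $A=\langle u,v\mid[u,(uv)^k]\rangle$. Let $F=\F_p\langle a,b\rangle$ be the graded group algebra of the free group on $u,v$, where $a,b$ are the classes of $u-1,v-1$, and put $c=a+b$. Up to sign, the initial form of the relator is
\[
f=c^ka-ac^k=bc^{k-1}a-ac^{k-1}b.
\]
In the variables $c>a$ its leading monomial $c^ka$ does not overlap itself. By Anick's criterion \cite{An}, $f$ is therefore strongly free, and in $P=F/(f)$ one has
\begin{equation}\label{eq:syz}
xa+yb=0\quad\Longleftrightarrow\quad x=h\,bc^{k-1},\ y=-h\,ac^{k-1}\text{ for some }h\in P.
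\end{equation}
A pro-$p$ group whose relators have strongly free initial forms has cohomological dimension two, and these forms present its graded group algebra \cite{Fo}. So $\gr_\bullet\F_pA=P$ and $\operatorname{cd}\widehat A=2$. The torsion free one-relator group $A$ also has cohomological dimension two, with $H^2(A,\F_p)=\F_p$. The comparison map is always bijective in degree one and injective in degree two. Hence $A$ is cohomologically $p$-complete (cf.\ also \cite{ELM}).

The elements $b$ and $c$ generate polynomial Hopf subalgebras of $P$. As $P$ is free over these, $b$ and $c$ are not zero divisors.

\begin{proposition}\label{prop:angle}
If $k\geq3$, then the projection $\pi\colon F\to P$ is injective on $\F_p[a]\,\F_p[b]\,\F_p[a]\,\F_p[b]$, and likewise with $a$ and $b$ interchanged.
\end{proposition}

\begin{proof}
Interchanging $a$ and $b$ only changes the sign of $f$, so it suffices to prove the first statement. Let $F_n=\F_p[a]\,\F_p[b]\cdots$ be the alternating product with $n$ factors. For homogeneous $x\in F$ of positive degree write $x=x_aa+x_bb$.

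\emph{Step 1. The space $F_3$ meets the ideal $(c^3)$ trivially.} An element of $F_3$ has the form
\[
x=g(a)+\sum_{j\geq1}\sum_{i,l\geq0}\lambda_{ijl}\,a^ib^ja^l.
\]
Put $\varphi_j(\xi,\eta)=\sum_{i,l}\lambda_{ijl}\xi^i\eta^l$. Substitute $b=c-a$ and grade by the degree in $c$. If $x\in(c^3)$, then the components of $x$ of degrees $0$, $1$ and $2$ vanish. Identifying $a^{i_0}ca^{i_1}ca^{i_2}$ with $\xi_0^{i_0}\xi_1^{i_1}\xi_2^{i_2}$, the component of degree $2$ is
\[
\sum_{j\geq2}(-1)^j\varphi_j(\xi_0,\xi_2)\,\sigma_{j-2}(\xi_0,\xi_1,\xi_2),
\]
where $\sigma_n$ is the sum of all monomials of degree $n$. Since $\sigma_n$ is monic of degree $n$ in $\xi_1$, we get $\varphi_j=0$ for $j\geq2$. The components of degrees $1$ and $0$ then give $\varphi_1=0$ and $g=0$.

\emph{Step 2. If $x\in F_3$ is homogeneous of positive degree and $\pi(x)=yc$, then $x_a=x_b$ and $\pi(x_a)=y$.} Apply \eqref{eq:syz} to $(\pi(x_a)-y)a+(\pi(x_b)-y)b=0$, and subtract the two resulting equations. This gives $\pi(x_a-x_b)=hc^k$ for some $h$. Since $f$ and $c^k$ lie in $(c^3)$, so does $x_a-x_b$. It also lies in $F_3$, so it vanishes by Step 1. Hence $x=x_ac$, and we may cancel $c$.

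\emph{Step 3.} Suppose that $0\neq x\in F_4\cap\ker\pi$ is homogeneous of least degree. By \eqref{eq:syz},
\[
\pi(x_a)=hbc^{k-1},\qquad\pi(x_b)=-hac^{k-1},
\]
and $h\neq0$ by minimality. As $x_a\in F_3$, Step 2 shows that $x'=(x_a)_b\in F_2$ satisfies $\pi(x')=hbc^{k-2}$. A second application shows that $x''=(x')_a\in\F_p[a]$ satisfies $\pi(x'')=hbc^{k-3}$. Applying the homomorphism $P\to\F_p[a]$ with $b\mapsto0$, we find $x''=0$. So $hbc^{k-3}=0$ and $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If two elements of a finite $p$-group satisfy an Artin relation of odd length, then they generate a group with cyclic abelianization. This group is cyclic, so the two elements are equal. The relation of length $2n$ says that $u$ commutes with $(uv)^n$. In a finite $p$-group, a family of such relations is equivalent to the single one in which $n$ is the $p$-part of the greatest common divisor of the exponents. Hence $A_\Gamma\to A_{\Gamma_p}$ induces an isomorphism of pro-$p$ completions, and we may assume $\Gamma=\Gamma_p$.

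By hypothesis each $k_{uv}$ is $1$ or at least $3$. Let $S$ be the vertex set of $\Gamma$. Define $(W,S)$ by $m_{uv}=2$ if $k_{uv}=1$, by $m_{uv}=4$ if $k_{uv}\geq3$, and by $m_{uv}=\infty$ if $u,v$ are not adjacent. An irreducible finite Coxeter group with even labels has rank at most two. So $(W,S)$ and $\Gamma$ have the same spherical subsets.

The spherical parabolic subgroups $A_T$ form a complex of groups $\cG$ of type $(W,S)$ with colimit $A_\Gamma$. Each $A_T$ is a direct product of infinite cyclic groups and of two-generator Artin groups with $k\geq3$. The inclusions admit retractions, so they are strict $p$-embeddings. By Propositions~\ref{prop:angle} and \ref{prop:link}(i),(ii), $\cG$ is $[p]$-non-positively curved. Thus (i) follows from Theorem~\ref{thm:A} and the presentation of $P$.

The poset of cosets of $\cG$ is the Deligne complex of $A_\Gamma$. It is contractible by Charney's theorem on locally reducible Artin groups \cite{Ch}. The groups $A_T$ are cohomologically $p$-complete by the K\"unneth formula. By Theorem~\ref{thm:C} the same holds for $A_\Gamma$. In particular $H^n_{\mathrm{cont}}(\widehat A_\Gamma,\F_p)=0$ for large $n$, so $\widehat A_\Gamma$ is torsion free. This proves (ii).

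Write $H_M$ for the Hilbert series of $M$. One has $1/H_P=1-2t+t^{k+1}$, and therefore $1/H_{R_T}=\sum_{U\subseteq T}(-1)^{|U|}t^{d(U)}$. Corollary~\ref{cor:CH} gives
\[
\frac1{H_R}=\sum_{T_0\subsetneq\dots\subsetneq T_n}\frac{(-1)^n}{H_{R_{T_0}}}
=\sum_{U\in\cS}(-1)^{|U|}t^{d(U)}\sum_{U\subseteq T_0\subsetneq\dots\subsetneq T_n}(-1)^n.
\]
The inner sum is the Euler characteristic of a cone, so it equals $1$. With \eqref{eq:gr} this proves (iii).
\end{proof}

\begin{remark}\label{rem:two}
Let $p=2$, and let $\Gamma$ have three pairwise commuting vertices $a_1,a_2,a_3$, each joined to a fourth vertex $b$ by an edge with label $4$. Put $\alpha_i=\operatorname{ad}a_i$. The Lie relators of these three edges are $f_i=\alpha_i(b^{[2]})+\alpha_i^2(b)$. Modulo the commutation relations alone one has
\[
\sum_{(i,j,l)}(\alpha_j\alpha_l^2+\alpha_j^2\alpha_l)(f_i)=0,
\]
the sum running over the cyclic permutations of $(1,2,3)$. This identity among the relators does not come from a spherical subset. So the excluded case of Theorem~\ref{thm:D} cannot be reached by choosing another Coxeter matrix with the same spherical subsets.
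\end{remark}

\section{Twisted right-angled Artin pro-$p$ groups}

We follow \cite[Section 9]{LMW}. Let $\Gamma$ be a finite simplicial graph some of whose edges are oriented, and call these \emph{arrows}. Give each arrow $(u,v)$ a label $\ell(u,v)\in1+p\Z_p$. The pro-$p$ group $G_{\Gamma,\ell}$ is generated by the vertices, with relations $u^v=u^{\ell(u,v)}$ for the arrows and $[u,v]=1$ for the other edges.

Let $L_{\Gamma,\ell}$ be the restricted Lie algebra on the same generators with one relation for each edge. This relation is $[v,u]=u^{[2]}$ if $p=2$ and $(u,v)$ is an arrow with $\ell(u,v)\equiv3\pmod4$, and it is $[v,u]=0$ otherwise. There is a natural graded epimorphism $L_{\Gamma,\ell}\to\gr^{[p]}_\bullet(G_{\Gamma,\ell})$. Question 9.3 of \cite{LMW} asks whether these graded Lie algebras are isomorphic when $\Gamma$ has no oriented cycle.

\begin{theorem}\label{thm:tw}
Suppose that $\Gamma$ has no oriented cycle. Then $\gr^{[p]}_\bullet(G_{\Gamma,\ell})\cong L_{\Gamma,\ell}$ if and only if
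\begin{equation}\label{eq:star}
\ell(u,v)^{\ell(v,w)}=\ell(u,v)\quad\text{for all arrows $(u,v)$, $(v,w)$ with $u$ adjacent to $w$.}
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:star}. Let $W$ be the right-angled Coxeter group of the underlying graph, so that $\cS$ consists of the cliques. For a clique $T$ let $G_T$ and $L_T$ be the corresponding pro-$p$ group and Lie algebra. Subgroups of finite index in $G_T$ are open \cite[Theorem 1.17]{DDMS}. So we may treat $G_T$ as an abstract group, and $G_{\Gamma,\ell}$ is the pro-$p$ completion of $\colim G_T$.

For $T\neq\emptyset$ choose $w\in T$ at which no arrow of $T$ starts, and put $\ell(v,w)=1$ for unoriented edges. By \eqref{eq:star}, the assignment $v\mapsto v^{\ell(v,w)}$ respects the relations of $G_{T\setminus\{w\}}$. It defines an automorphism which is trivial on the Frattini quotient, and $G_T=G_{T\setminus\{w\}}\rtimes\Z_p$. The Zassenhaus Lie algebra of such a product is the semidirect product of those of the factors \cite[Lemma 5.2]{LMW}. By induction, the elements $v^{[p^i]}$ with $v\in T$ and $i\geq0$ form a basis of $\gr^{[p]}_\bullet(G_T)$.

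It follows that the maps $G_U\to G_T$ are strict $p$-embeddings. By the Poincar\'e--Birkhoff--Witt theorem, Proposition~\ref{prop:link}(iii) applies. Order $T$ so that $u<v$ for each arrow $(u,v)$. The relations $vu=uv$ and $vu=uv+u^2$ show that ordered monomials span the enveloping algebra of $L_T$. Hence $L_T=\gr^{[p]}_\bullet(G_T)$, and Theorem~\ref{thm:A} gives
\[
\gr^{[p]}_\bullet(G_{\Gamma,\ell})=\colim L_T=L_{\Gamma,\ell}.
\]
It also shows that $u^{[p^i]}\neq0$ for all vertices $u$ and all $i$.

Now suppose that \eqref{eq:star} fails for $u,v,w$. As there is no arrow $(w,u)$, both $v$ and $w$ normalize the closed subgroup generated by $u$. Its automorphism group is abelian, so $v$ and $v^w=v^{\ell(v,w)}$ act on it in the same way. Hence $u$ has finite order, and $u^{[p^i]}=0$ in $\gr^{[p]}_\bullet(G_{\Gamma,\ell})$ for large $i$.

On the other hand $L_{\Gamma,\ell}=L_{\Gamma,\ell'}$, where $\ell'=1$ for odd $p$, and $\ell'\in\{\pm1\}$ with $\ell'\equiv\ell\pmod4$ for $p=2$. The labelling $\ell'$ satisfies \eqref{eq:star}, so $u^{[p^i]}\neq0$ in $L_{\Gamma,\ell}$. Thus the natural epimorphism has a non-zero kernel, and the two Lie algebras have different dimensions in some degree.
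\end{proof}

\begin{remark}
The triangle with arrows $(u,v)$, $(v,w)$, $(u,w)$, all labelled $1+p^2$, violates \eqref{eq:star}. So the question has a negative answer in general, and \eqref{eq:star} should be added to the hypotheses of \cite[Theorem 9.1]{LMW}. The condition is vacuous when no two arrows are consecutive.
\end{remark}

We end with the case that Theorem~\ref{thm:D} leaves open.

\begin{question}
Is every Artin group whose labels are powers of $2$ cohomologically $2$-complete? What is its $2$-Zassenhaus Lie algebra when the label $4$ occurs?
\end{question}

\end{document}
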